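\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\je}{\mathbf{j}}
\newcommand{\he}{\mathbf{h}}
\newcommand{\be}{\mathbf{b}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\tn}[1]{\mathbb{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Well-Posedness and Non-Uniqueness at Critical Regularity for a Diffuse Interface Model of a Quasi-Incompressible Two-Phase Flow}
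\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier-Stokes/Cahn-Hilliard system of Lowengrub and Truskinovsky for two fluids of different densities in a bounded domain of $\R^d$, $d=2,3$. Abels proved strong well-posedness for short times for an initial velocity in $H^1$ and an initial concentration in $H^2$. We extend this to a scaling invariant class of data of arbitrary size: a momentum in $vmo^{-1}$ and a bounded concentration in $VMO$. This class contains the admissible data in $L^d\times W^1_d$. Capillarity and mobility may depend on the concentration, and both Navier and no-slip conditions are allowed. We also show that $vmo^{-1}$ cannot be replaced by $bmo^{-1}$, nor $L^d$ by $L^{d,\infty}$. If the shear viscosity is not constant, then for suitable densities a homogeneous mixture with an explicit swirl of size $|x|^{-1}$ gives rise to a continuum of solutions. For $d=3$ they have finite energy and satisfy the energy identity.
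\end{abstract}

\noindent{\bf AMS-Classification:} Primary: 76T99; Secondary: 35Q35, 35A02, 76D03, 76D45

\section{Introduction}

The model of Lowengrub and Truskinovsky \cite{LT} describes two viscous incompressible fluids of different densities which mix in a thin interfacial layer. In the form studied by Abels \cite{Abels} it reads
\begin{align}
\rho\partial_t\ve+\rho\ve\cdot\nabla\ve-\Div\tn S(c,\tn D\ve)+\nabla p&=-\Div(a(c)\nabla c\otimes\nabla c),\label{LT1}\\
\partial_t\rho+\Div(\rho\ve)&=0,\label{LT2}\\
\rho\partial_tc+\rho\ve\cdot\nabla c&=\Div(m(c)\nabla\mu),\label{LT3}
\end{align}
\begin{equation}\label{LT4}
\rho\mu=-\rho^{-1}\frac{\partial\rho}{\partial c}\Big(p+\Phi(c)+\frac{a(c)|\nabla c|^2}2\Big)+\Phi'(c)-a(c)^{\frac12}\Div(a(c)^{\frac12}\nabla c)
\end{equation}
in $Q_T=\Omega\times(0,T)$. The unknowns are the velocity $\ve$, the concentration difference $c$, the pressure $p$ and the chemical potential $\mu$. The viscous stress is $\tn S(c,\tn D\ve)=2\nu(c)\tn D\ve+\eta(c)\Div\ve\,\tn I$, where $\tn D\ve$ is the symmetric gradient. The density is
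\[
\rho=\hat\rho(c)=\frac1{\alpha+\beta c},
\]
so that the pure fluids have the densities $1/(\alpha\pm\beta)$. On $S_T=\partial\Omega\times(0,T)$ we require $\partial_nc=\partial_n\mu=0$ and either the Navier or the no-slip condition:
\begin{equation}\label{BC}
\no\cdot\ve=0,\quad(\tn S(c,\tn D\ve)\no)_\tau+\gamma(c)\ve_\tau=0\qquad\text{or}\qquad\ve=0 .
\end{equation}
The initial condition is $(\rho\ve,c)|_{t=0}=(\je_0,c_0)$. Regular solutions satisfy
\begin{equation}\label{energy}
\frac d{dt}\int_\Omega\Big(\frac{\rho|\ve|^2}2+\Phi(c)+\frac{a(c)|\nabla c|^2}2\Big)=-\int_\Omega\big(\tn S:\tn D\ve+m|\nabla\mu|^2\big)-\int_{\partial\Omega}\gamma|\ve|^2 .
\end{equation}

The main theorem of \cite{Abels} gives a unique strong solution for short times if $a=m=1$, the Navier condition is imposed, and $(\ve_0,c_0)\in H^1\times H^2$ is compatible with the boundary conditions and satisfies $|c_0|\le1$. Weak solutions for a modified gradient energy were constructed in \cite{AbelsWeak}. For related models, local strong solutions were obtained by Fei, Fei, Han and Liu \cite{FFHL}, again for data in $H^1\times H^2$, and by Abels, Garcke and Wittmann \cite{AGW}. Global weak solutions of a related model are due to Fei, Fei, Liu and Wu \cite{FFLW}.

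Up to lower order terms, \eqref{LT1}-\eqref{LT4} is a Navier-Stokes-Korteweg system, cf.\ \cite{Abels,FFLW}. For the latter, Kotschote \cite{Kotschote} treated regular data in bounded domains. In $\R^d$, Danchin and Desjardins \cite{DD} treated critical Besov spaces. Haspot \cite{Haspot} extended the theorem of Koch and Tataru \cite{KT} on small data in $bmo^{-1}(\R^d)$ to this system for particular viscosity and capillarity coefficients. We are not aware of a result for \eqref{LT1}-\eqref{LT4} in a critical space.

The leading part of the system is invariant under $(\ve,c)\mapsto(\lambda\ve,c)(\lambda x,\lambda^2t)$. Our aim is to show that well-posedness holds at the regularity given by this scaling, and that it fails immediately beyond.

\begin{assumption}\label{ass}
$\Omega\subset\R^d$, $d=2,3$, is a bounded $C^3$-domain and $I$ is a bounded open interval. We have $\nu,\eta,\gamma\in C^2(I)$, $m\in C^1(I)$ and $a,\Phi\in C^3(I)$, with $\nu,\eta,a,m>0$ and $\gamma\ge0$. Moreover, $0<|\beta|<\alpha$ and $\alpha+\beta s>0$ for $s\in I$.
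\end{assumption}

The setting of \cite{Abels} corresponds to $I\supset[-1,1]$. The choice $I=(-1,1)$ admits singular potentials. Let $V=H^1_n(\Omega)=\{\phi\in H^1(\Omega)^d:\no\cdot\phi|_{\partial\Omega}=0\}$ for the Navier condition and $V=H^1_0(\Omega)^d$ for the no-slip condition. Throughout we write
\[
\je=\rho\ve,\qquad u=(\je,\nabla\rho),\qquad\rho_0=\hat\rho(c_0).
\]
We call $(\ve,c)$ a \emph{strong solution on $(0,T]$} if
\begin{itemize}
\item $c$ takes values in a compact subset of $I$, and $u\in H^1(\tau,T;L^2)\cap L^2(\tau,T;H^2)$ for all $\tau>0$;
\item the equations and boundary conditions hold for some $p(t),\mu(t)\in H^1(\Omega)$, with \eqref{LT3} and $\partial_n\mu=0$ understood weakly;
\item $c(t)\to c_0$ in $L^2(\Omega)$ and $\je(t)\rightharpoonup\je_0$ in $V'$ as $t\to0$.
\end{itemize}
The following statements use the Koch-Tataru norm $\|\cdot\|_{X_T}$, the $BMO$-seminorm $[\,\cdot\,]_R$ and the $bmo^{-1}$-norm $\|\cdot\|_{*,R}$ on scales up to $R$. They are defined in Section~\ref{sec:prelim}.

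\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold and let $I_0\subset I$ be a compact interval. Let $c_0\in VMO(\Omega)$ have values in $I_0$ and let $\je_0\in vmo^{-1}(\Omega)$.
\begin{enumerate}
\item For some $T>0$ there is a unique strong solution on $(0,T]$ with $\lim_{t\to0}\|u\|_{X_t}=0$. Every strong solution with $u\in C([0,T];L^d(\Omega))$ has the latter property.
\item There are $\delta,C>0$ and times $T_R>0$, $0<R\le1$, which depend on the data only through $I_0$, such that $T=T_R$ is admissible whenever $[\rho_0]_R+\|\je_0\|_{*,R}\le\delta$. For two such data,
\[
\|u_1-u_2\|_{X_{T_R}}+\|c_1-c_2\|_{L^\infty(Q_{T_R})}\le C\big(\|\je_{0,1}-\je_{0,2}\|_{*,R}+\|c_{0,1}-c_{0,2}\|_\infty\big).
\]
\end{enumerate}
\end{thm}

For instance, $\ve_0$ may be any field in $L^d(\Omega)$, and $c_0\colon\Omega\to I_0$ any function in $W^1_d(\Omega)$ or in $C(\overline\Omega)$. No compatibility condition is needed. If $d=2$ and $I\supset[-1,1]$, this covers all data of finite energy with $|c_0|\le1$. For the data of \cite{Abels}, part 1 shows that the solution is the one constructed there.

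One would like to drop the requirement that the norms of the data vanish on small scales. Above all, one would like uniqueness for all data of finite energy when $d=3$. Both statements are false. We write $x^\perp=(-x_2,x_1)$ if $d=2$ and $x^\perp=(-x_2,x_1,0)$ if $d=3$.

\begin{thm}\label{thm:non}
Let $\Omega,I,\nu,\eta,\gamma,a,m,\Phi$ be as in Assumption~\ref{ass} with $0\in\Omega$. Assume that $\nu'(\bar c)\ne0$ for some $\bar c\in I\cap(-1,1)$. Let $\chi\in C_0^\infty(\Omega)$ be radial and equal to $1$ near $0$. Then there is $\Lambda>0$ such that for all sufficiently small $\eps>0$ and
\[
\alpha=\eps^{-2}-\bar c\,\eps^{-1},\qquad\beta=\eps^{-1},\qquad c_0\equiv\bar c,\qquad\ve_0=\frac\Lambda\eps\,\chi(x)\frac{x^\perp}{|x|^2},
\]
there is a continuum of distinct strong solutions on a common interval $(0,T]$. They satisfy
\[
|c|<1,\qquad|\ve|+|\nabla c|\le\frac C{|x|+\sqrt t},\qquad u\in C([0,T];L^s(\Omega))\quad\text{for }1\le s<d.
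\]
In particular $\|u\|_{X_T}<\infty$. If $d=3$, they have finite energy and satisfy \eqref{energy} in integrated form on all of $[0,T]$.
\end{thm}

This applies, for example, to $a=m=1$ and an affine, non-constant $\nu$. For $d=3$ the datum $\ve_0$ lies in $H^s$ for all $s<\frac12$, whereas $H^{\frac12}\subset L^3$. Thus in the scale $H^s\times H^{s+1}$, where \cite{Abels} has $s=1$, the exact threshold is $s=\frac12$.

For Theorem~\ref{thm:main} we write the equations as a second order parabolic system for $u$. We use the norms of \cite{KT} together with local $L^q$-norms of derivatives, as Koch and Lamm \cite{KL} did for geometric flows. The use of maximal $L^2$-regularity and Carleson measures in place of kernel bounds is related to the work of Auscher and Frey \cite{AF}. The leading coefficients are discontinuous at $t=0$. We therefore freeze them separately on each parabolic cylinder and control the error by Carleson's embedding theorem.

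Theorem~\ref{thm:non} follows the idea of Jia and \v Sver\'ak \cite{JS} that an unstable self-similar solution causes non-uniqueness. For the forced Navier-Stokes equations this was carried out by Albritton, Bru\'e and Colombo \cite{ABC}, also in bounded domains \cite{ABC2}. For the unforced equations see the computer-assisted work \cite{HWY} and, for data in $BMO^{-1}$, the different construction in \cite{CP}. Our instability has another origin: shear amplifies density perturbations if the viscosity depends on the density. This effect is known in physics, cf.\ Stevenson \cite{Stevenson} and Furukawa and Tanaka \cite{FT}. We show that it produces an unstable eigenvalue by computing the asymptotics of a Fredholm determinant.

\begin{rem}
In Theorem~\ref{thm:non} the two densities are small and their ratio is close to one. We do not know whether non-uniqueness occurs for all densities or for constant $\nu$. Nothing is claimed about existence for large times.
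\end{rem}

Section~\ref{sec:prelim} contains notation and auxiliary results. Theorems~\ref{thm:main} and~\ref{thm:non} are proved in Sections~\ref{sec:strong} and~\ref{sec:non}. Each proof rests on a theorem for a linearized system, and these two theorems are proved in Section~\ref{sec:lin}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation:} We write $\no$ for the exterior normal, $\mathbf f_\tau$ for the tangential part of $\mathbf f$, $\|\cdot\|_q$ for Lebesgue norms and $\langle y\rangle=(1+|y|^2)^{1/2}$. For $x\in\Omega$ and $0<r\le1$ let $\Omega_r(x)=\Omega\cap B_r(x)$. Then $|\Omega_r(x)|\ge r^d/C$, and any $x,y\in\Omega$ are joined in $\Omega$ by a path of length at most $C|x-y|$.

\medskip
\noindent{\bf Function spaces:} Let $h_{x,r}$ be the mean of $h$ over $\Omega_r(x)$. For $R\le1$ and $\mathbf f\in V'$ we set
\begin{align*}
[h]_R&=\sup_{x\in\Omega,\,r\le R}r^{-\frac d2}\|h-h_{x,r}\|_{L^2(\Omega_r(x))},\\
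\|\mathbf f\|_{*,R}&=\sup_{x\in\Omega,\,r\le R}\ \sup\big\{r^{-\frac d2}\langle\mathbf f,\phi\rangle:\phi\in V,\ \operatorname{supp}\phi\subset B_r(x),\ \|\nabla\phi\|_2+r^{-1}\|\phi\|_2\le1\big\}.
\end{align*}
The space $VMO(\Omega)$ is defined by $[h]_R\to0$ as $R\to0$, and $bmo^{-1}(\Omega)$ by $\|\mathbf f\|_{*,1}<\infty$. The space $vmo^{-1}(\Omega)$ is the closure of $C_0^\infty(\Omega)^d$ in $bmo^{-1}(\Omega)$; its elements satisfy $\|\mathbf f\|_{*,R}\to0$. The inequalities of H\"older and Poincar\'e give
\begin{equation}\label{Ld}
[h]_R+\|\mathbf f\|_{*,R}\le C\sup_x\|(\mathbf f,\nabla h)\|_{L^d(\Omega\cap B_{CR}(x))}.
\end{equation}
Hence $W^1_d\subset VMO$ and $L^d\subset vmo^{-1}$.

Let $W^{2,1}_q=W^1_q(L^q)\cap L^q(W^2_q)$ and $|u|_r=|\partial_tu|+|\nabla^2u|+r^{-1}|\nabla u|+r^{-2}|u|$. For $T\le1$ we define, with suprema over $x\in\Omega$ and $r^2\le T$,
\begin{gather*}
[u]_{\infty,T}=\sup_{0<t\le T}\sqrt t\,\|u(t)\|_\infty,\qquad[u]_{C,T}=\sup_{x,r}r^{-\frac d2}\|u\|_{L^2(\Omega_r(x)\times(0,r^2))},\\
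\|u\|_{X_T}=[u]_{\infty,T}+[u]_{C,T},\qquad[u]_{W,T}=\sup_{x,r}r^{3-\frac{d+2}6}\big\||u|_r\big\|_{L^6(\Omega_r(x)\times(r^2/2,r^2))}.
\end{gather*}
We often omit $T$. Since $6>d+2$, functions in $W^{2,1}_6$ and their gradients are H\"older continuous. After cutting off and rescaling, this gives for every $\theta>0$
\begin{equation}\label{emb}
\sqrt t\,|u|+t|\nabla u|\le C[u]_W,\qquad[u]_\infty\le\theta[u]_W+C_\theta[u]_C.
\end{equation}

\noindent{\bf Weak Neumann problem:} For $0<b_0\le b_1$ there is $\delta_1>0$ with the following property. If $b_0\le b\le b_1$ and $[b]_R\le\delta_1$ for some $R\le1$, then the solution of $\int_\Omega b\nabla\mu\cdot\nabla\varphi=\int_\Omega\mathbf f\cdot\nabla\varphi$, $\varphi\in H^1(\Omega)$, satisfies
\begin{equation}\label{neumann}
\|\nabla\mu\|_q\le C(R,b_0,b_1,\Omega)\|\mathbf f\|_q,\qquad2\le q\le6.
\end{equation}
This is the $W^1_q$-estimate for coefficients of small mean oscillation, cf.\ Byun and Wang \cite{BW} and Dong and Kim \cite[Section 2]{DK}. To apply it, $b$ is extended across $\partial\Omega$ by reflection.

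\medskip
\noindent{\bf Averages and Carleson measures:} Fix $0\le\varphi_0\in C_0^\infty(B_1)$ with $\varphi_0=1$ on $B_{1/2}$, and let
\[
\M_rh(x)=\int_\Omega h(y)\varphi_0\big(\tfrac{x-y}r\big)\,dy\Big/\int_\Omega\varphi_0\big(\tfrac{x-y}r\big)\,dy .
\]

\begin{lem}\label{lem:av}
Let $r\le R\le1$ and $x,x_0\in\Omega$. Then
\begin{equation}\label{chain}
\|h-\M_rh(x_0)\|_{L^2(\Omega\cap B_{2r}(x))}\le Cr^{\frac d2}\big\langle\tfrac{x-x_0}r\big\rangle[h]_r,\qquad[\M_rh]_R\le C[h]_R.
\end{equation}
If $\partial_t\rho+\Div\je=0$, $\no\cdot\je|_{\partial\Omega}=0$, $\rho(t)\to\rho_0$ in $L^2$ and $u=(\je,\nabla\rho)$, then
\begin{equation}\label{dens}
\|\rho(t)-\M_r\rho_0\|_\infty\le C[u]_{\infty,t}\qquad\text{for }r^2/4\le t\le r^2.
\end{equation}
\end{lem}
\begin{proof}
If $|x-x'|\le r/2$, then $\Omega_{r/2}(x)\subset\Omega_r(x)\cap\Omega_r(x')$. Hence $h_{x,r}$, $h_{x',r}$ and $\M_rh(x)$ differ by at most $C[h]_r$. A chain of such points gives the first estimate.

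To bound the oscillation of $\M_rh$ on $\Omega_{r'}(x)$, subtract from $h$ the constant $\M_sh(x)$, $s=\max(r,r')$, and use the first estimate. One concludes by the $L^2$-boundedness of $\M_r$ if $r\le r'$, and by $\|\M_r\|_{L^2\to L^\infty}\le Cr^{-d/2}$ otherwise.

Finally, $|\rho(t)-\M_r\rho(t)|\le Cr\|\nabla\rho(t)\|_\infty$, and an integration by parts gives $|\M_r(\rho(t)-\rho_0)|\le Cr^{-1}\int_0^t\|\je\|_\infty\,ds$.
\end{proof}

\begin{lem}\label{lem:carl}
Let $T\le1$ and let $F\ge0$ satisfy $tF\le N$ on $Q_T$ and $\int_0^{r^2}\!\int_{\Omega_r(x)}F\le Nr^d$ for all $x\in\Omega$, $r^2\le T$. Then, with $C$ independent of $T$,
\[
\int_{Q_T}F|\M_{\sqrt t}h|^2\le CN\|h\|_2^2,\qquad\int_{Q_T}F|\nabla\Psi|^2\le CN\big(\|\Psi\|_{W^{2,1}_2(Q_T)}^2+\|\Psi(0)\|_{H^1}^2\big).
\]
\end{lem}
\begin{proof}
Extended by zero, $F\,dx\,dt$ is a parabolic Carleson measure with constant $CN$. Hence $\int F|H|^2\le CN\|H^*\|_2^2$, where $H^*(x)=\sup_{|y-x|<\sqrt t}|H(y,t)|$, cf.\ \cite[Chapter II, \S2]{Stein}. For $H=\M_{\sqrt t}h$ and for $H=e^{t\Delta}h$, the function $H^*$ is bounded by a multiple of the Hardy-Littlewood maximal function of $h$. This proves the first estimate.

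For the second one, extend $\Psi$ in $x$ to $\R^d$ and write $\Psi=e^{t\Delta}\Psi(0)+\Psi'$. The first summand has just been treated. For the second we use $F\le N/t$ and Hardy's inequality:
\[
\iint t^{-1}|\nabla\Psi'|^2\le\|t^{-1}\Psi'\|_2\|\Delta\Psi'\|_2\le2\|\partial_t\Psi'\|_2\|\Delta\Psi'\|_2.\qedhere
\]
\end{proof}

\section{Short Time Existence for Critical Data}\label{sec:strong}

As in \cite{Abels}, we first eliminate the pressure. Since $\partial\rho/\partial c=-\beta\rho^2$, equation \eqref{LT2} turns \eqref{LT3} into
\begin{equation}\label{mu}
\int_\Omega m(c)\nabla\mu\cdot\nabla\varphi=\beta^{-1}\int_\Omega\ve\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
We regard all coefficients as functions of $\rho$ and put $k=a/(\beta^2\rho^3)$ and $P=-\Phi(c)-\Phi'(c)/(\beta\rho)$. Solving \eqref{LT4} for $p$ and inserting the result in \eqref{LT1}, we obtain the equivalent system
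\begin{gather}
\partial_t\rho+\Div\je=0,\qquad\partial_t\je=\Div\tn T+\be,\qquad\be=-P'(\rho)\nabla\rho-\beta^{-1}\nabla\mu,\label{red}\\
\tn T=\tn S(c,\tn D\ve)+\big(k\Delta\rho+\tfrac12k'|\nabla\rho|^2\big)\tn I-\rho^{-1}\big(\je\otimes\je+k\nabla\rho\otimes\nabla\rho\big).\label{T}
\end{gather}
With $\we=\nabla\rho$, $\tilde\nu=\nu/\rho$ and $\tilde\eta=\eta/\rho$ we have
\[
\tn T=2\tilde\nu\tn D\je+(\tilde\eta\Div\je+k\Div\we)\tn I+\tn Q_\rho(u,u),
\]
where the bilinear form $\tn Q_\rho$ is $C^2$ in $\rho$. We view $\be$ as a function of $\rho$ and $u=(\je,\we)$. Suppose that $c_1,c_2$ lie in a fixed compact subset of $I$ and $[m(c_i)]_R\le\delta_1$. Then \eqref{neumann}, applied to $\mu_2$ and to $\mu_1-\mu_2$, yields
\begin{equation}\label{b}
\|\be(\rho_1,u_1)-\be(\rho_2,u_2)\|_q\le C_R\big(\|u_1-u_2\|_q+\|\rho_1-\rho_2\|_\infty\|u_2\|_q\big),\qquad2\le q\le6.
\end{equation}

Let
\begin{equation}\label{A}
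A_\rho u=\begin{pmatrix}\tilde\nu\Delta\je+(\tilde\nu+\tilde\eta)\nabla\Div\je+k\nabla\Div\we\\-\nabla\Div\je+\Delta\we-\nabla\Div\we\end{pmatrix}.
\end{equation}
The term $\Delta\we-\nabla\Div\we$ vanishes for gradients; it is added to make the system parabolic. For the Navier condition let
\[
\B_0u=(\no\cdot\je,\no\cdot\we),\quad\B_1u=\big((2\tn D\je\,\no)_\tau,(\nabla\we-\nabla\we^T)\no\big),\quad\Gamma(\rho)u=\big(-\tfrac\gamma\nu\je,0\big).
\]
For the no-slip condition let $\B_0u=(\je,\no\cdot\we)$ and omit the first components of $\B_1$ and $\Gamma$. Since $\no\cdot\ve=\partial_n\rho=0$, we have $(\tn D\je\,\no)_\tau=\rho(\tn D\ve\,\no)_\tau$ on $\partial\Omega$. Thus strong solutions satisfy
\begin{equation}\label{sys}
\partial_tu-A_\rho u=\big(N_2(\rho)(u,\nabla u)+N_3(\rho)(u,u,u)+\be,\,0\big),\quad\B_0u=0,\quad\B_1u=(\Gamma(\rho)u)_\tau,
\end{equation}
with multilinear forms $N_2,N_3$ that are $C^1$ in $\rho$.

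\begin{thm}\label{thm:lin}
Let $2\le q\le6$, $q\ne3$, and let $A$ be the operator \eqref{A} with positive coefficients $\tilde\nu,\tilde\eta,k\in C(\overline{Q_T})$.
\begin{enumerate}
\item Let $f\in L^q(Q_T)$, let $g\in W_q^{1-1/q,1/2-1/(2q)}(S_T)$ be tangential, and let $u_0\in W^{2-2/q}_q(\Omega)$ satisfy $\B_0u_0=0$ and, if $q>3$, $\B_1u_0=g(0)$. Then
\[
\partial_tu-Au=f,\qquad\B_0u=0,\qquad\B_1u=g,\qquad u(0)=u_0
\]
has a unique solution $u\in W^{2,1}_q(Q_T)$. It depends continuously on the data.
\item Let the coefficients be independent of $t$. There are $C,\delta_0>0$ such that the following holds for $T\le r^2\le1$. If $u_0=0$ and $g=G_\tau$ with $G\in W^1_q(Q_T)$, $G(0)=0$, and if $\omega=\omega(x)>0$ satisfies $r|\nabla\omega|+r^2|\nabla^2\omega|\le\delta_0\omega$, then
\begin{equation}\label{wt}
\big\|\omega|u|_r\big\|_{L^q(Q_T)}\le C\big\|\omega(|f|+|\nabla G|+r|\partial_tG|)\big\|_{L^q(Q_T)}.
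\end{equation}
The constants are uniform for constant coefficients in a compact set.
\item If the second components of $f$, $g$, $u_0$ are $\nabla e$, $0$, $\nabla\sigma_0$, then $\we=\nabla\sigma$ with $\sigma=\sigma_0+\int_0^t(e-\Div\je)\,ds$.
\end{enumerate}
For constant coefficients the same holds on $\R^d$, without boundary conditions.
\end{thm}

The proof is given in Section~\ref{sec:lin}. We first draw two standard consequences.

\begin{lem}\label{lem:reg}
Every strong solution satisfies $u\in W^{2,1}_6(\Omega\times(\tau,T))$ for all $\tau>0$. If $c_0(\overline\Omega)\subset I$ and $u_0=(\je_0,\nabla\rho_0)\in W^{5/3}_6(\Omega)$ satisfies the boundary conditions, then there is a strong solution with $u\in W^{2,1}_6(Q_T)$ for some $T>0$.
\end{lem}
\begin{proof}
For $t>0$ the density is continuous. Let $(q,q')$ run through $(2,\frac52)$, $(\frac52,4)$, $(4,6)$, and assume that $u\in W^{2,1}_q$ away from $t=0$. By the parabolic Sobolev embedding, $(u,\nabla u)$ lies in $L^{10}\times L^{10/3}$, $L^{20}\times L^5$ and $L^\infty\times L^6$, respectively. Hence the right-hand side of \eqref{sys} lies in $L^{q'}$. Moreover $\Gamma(\rho)u\in W^{2,1}_q$, and its trace is an admissible boundary datum for the exponent $q'$ because $\frac1q-\frac1{q'}<\frac15$. Theorem~\ref{thm:lin}, applied to $u$ times a cut-off in time, gives $u\in W^{2,1}_{q'}$ away from $t=0$.

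For the second claim let $u_*\in W^{2,1}_6(Q_1)$ extend $u_0$. Consider the set of all $u$ with $u(0)=u_0$ and $\||u-u_*|_{\sqrt T}\|_{L^6(Q_T)}\le1$. It is bounded in $C([0,T];C^1(\overline\Omega))$, uniformly in $T$. For such $u$ put $\rho=\rho_0-\int_0^t\Div\je\,ds$. Let $\hat u$ solve the linear problem for $A_{\rho_0}$ with initial value $u_0$ and with the right-hand sides of \eqref{sys}, to which $(A_\rho-A_{\rho_0})u$ is added.

The map $u\mapsto\rho$ has Lipschitz constant $CT$ into $L^\infty(Q_T)$ and $CT^{5/6}$ into $L^\infty(0,T;W^1_6)$. Hence, by \eqref{b} and \eqref{wt} with $\omega=1$, the map $u\mapsto\hat u$ has Lipschitz constant $CT^{1/6}$. Also $\hat u_*-u_*$ tends to zero in norm as $T\to0$. So there is a fixed point for small $T$, and $\we=\nabla\rho$ by Theorem~\ref{thm:lin}.3.
\end{proof}

Next we move all derivatives onto a test function. Let $\Psi=(\phi,\psi)\in W^{2,1}_2(Q_T)$ satisfy $\B_0\Psi=\B_1\Psi=0$. Then every strong solution satisfies
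\begin{equation}\label{vw}
\frac d{dt}\int_\Omega u\cdot\Psi=\int_\Omega\Big(u\cdot(\partial_t\Psi+A_\rho^*\Psi)+\widetilde{\tn Q}_\rho(u,u):\nabla\phi+\be\cdot\phi\Big)-\int_{\partial\Omega}\frac\gamma\rho\,\je\cdot\phi.
\end{equation}
Here $A^*_\rho$ is the formal adjoint of \eqref{A}, computed as if $\rho$ were constant. The bilinear form $\widetilde{\tn Q}_\rho$ is $C^1$ in $\rho$ and collects $-\tn Q_\rho$ and the derivatives of $\tilde\nu,\tilde\eta,k$.

To see \eqref{vw}, integrate by parts twice. The first integration produces $(\tn T\no)_\tau=-\gamma\ve$ in the Navier case. The second produces no boundary term, because $\no\cdot\je=\no\cdot\we=\je\cdot\tn D\phi\,\no=0$. Finally, $\int\we\cdot(\Delta\psi-\nabla\Div\psi)=0$, since $\nabla\we$ is symmetric and $(\nabla\psi-\nabla\psi^T)\no=0$.

As $\Psi\in C([0,T];V\times H^1_n)$, the integral $\int u\cdot\Psi$ converges for $t\to0$ to
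\[
\langle u_0,\Psi(0)\rangle:=\langle\je_0,\phi(0)\rangle-\int_\Omega\rho_0\Div\psi(0).
\]
The following estimate is the core of the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop}
Let $I_0\subset I$ be a compact interval. There are $\delta_*>0$, $C_*\ge1$ and times $T_R\in(0,R^2]$, $0<R\le1$, with the following property. Let $T\le T_R$ and consider two strong solutions on $(0,T]$ with $c_{0,i}\in I_0$ a.e.\ and $[\rho_{0,i}]_R+\|u_i\|_{X_T}\le\delta_*$. Then $[u_i]_W\le C_*[u_i]_\infty$ and, with $\sigma_0=\rho_{0,1}-\rho_{0,2}$,
\begin{equation}\label{diff}
\|u_1-u_2\|_{X_T}\le C_*\big(\|\je_{0,1}-\je_{0,2}\|_{*,\sqrt T}+[\sigma_0]_{\sqrt T}+\|\sigma_0\|_\infty\|u_2\|_{X_T}\big).
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:av}, for small $\delta_*$ the $c_i$ stay in a fixed compact subinterval of $I$, and $[\rho_i(t)]_R\le C\delta_*$. Thus \eqref{b} applies. We may assume $C_R\ge1$ and choose $T_R$ with $C_R\sqrt{T_R}\le\delta_*$. Below, $C$ is independent of $\delta_*$, $R$ and $T$.

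Put $z=u_1-u_2$, $\sigma=\rho_1-\rho_2$ and $N=\delta_*\|z\|_X+\|\sigma\|_\infty\|u_2\|_X$. Applying \eqref{dens} to $\sigma$, we get
\begin{equation}\label{sig}
\|\sigma\|_\infty\le\|\sigma_0\|_\infty+C[z]_\infty,\qquad N\le C\delta_*\|z\|_X+\|\sigma_0\|_\infty\|u_2\|_X.
\end{equation}
For $x_0\in\Omega$ and $r^2\le T$ let
\[
\bar\rho=\M_r\rho_{0,1}(x_0),\qquad\ell(x)=\big\langle\tfrac{x-x_0}r\big\rangle,\qquad\omega=e^{-\delta'\ell}.
\]
Here $\delta'>0$ is fixed so that both $\omega$ and $\omega^{-1}$ are admissible in \eqref{wt}.

\emph{Step 1: Derivatives.} Assume first that $[z]_W<\infty$ and $[u_2]_W\le C[u_2]_\infty$. For $r^2/4\le t\le r^2$ we have $|\rho_1-\bar\rho|\le C\delta_*\ell$, by \eqref{dens} and the bound for $\nabla\rho_1$. Also $r|u_i|+r^2|\nabla u_2|\le C\delta_*$ there.

Let $\vartheta(t)$ vanish for $t\le r^2/4$, equal $1$ for $t\ge r^2/2$ and satisfy $|\vartheta'|\le Cr^{-2}$. By \eqref{sys}, the function $\vartheta z$ solves the linear problem for $A_{\bar\rho}$ with a right-hand side $f$ and with $G=\vartheta(\Gamma(\rho_1)u_1-\Gamma(\rho_2)u_2)$, where
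\begin{align*}
|f|&\le C\big(r^{-2}|z|+\delta_*\ell|z|_r+|\sigma||u_2|_r\big)+|\be_1-\be_2|,\\
|\nabla G|+r|\partial_tG|&\le Cr\big(|z|_r+|\sigma||u_2|_r\big).
\end{align*}
In the last line we used $|\nabla\sigma|\le|z|$, $|\partial_t\sigma|\le C|\nabla z|$ and $|\partial_t\rho_2|\le C|\nabla u_2|$.

We apply \eqref{wt} with $q=6$ and multiply by $r^{3-(d+2)/6}$. By \eqref{b}, the term $\be_1-\be_2$ contributes at most $CC_Rr^{2-d/6}([z]_\infty+\|\sigma\|_\infty[u_2]_\infty)\le CN$. For the other terms we cover $\Omega\times(r^2/4,r^2)$ by the cylinders in the definition of $[\,\cdot\,]_W$ and sum, using the decay of $\omega\ell$. This gives $[z]_W\le C([z]_\infty+\delta_*[z]_W+N)$, hence
\begin{equation}\label{W}
[z]_W\le C([z]_\infty+N).
\end{equation}

This argument applies to the pair formed by $u_i(\cdot+\tau)$ and a constant state at rest, because $[u_i(\cdot+\tau)]_W<\infty$ by Lemma~\ref{lem:reg}. For this pair it uses only $[\,\cdot\,]_\infty$ and \eqref{b}, and it gives $[u_i(\cdot+\tau)]_W\le C[u_i]_\infty$. Letting $\tau\to0$, we obtain $[u_i]_W\le C[u_i]_\infty$. So the preliminary assumptions always hold. Now \eqref{W} and \eqref{emb} imply
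\begin{equation}\label{step1}
\|z\|_X\le C([z]_C+N).
\end{equation}

\emph{Step 2: The Carleson norm.} Let $h$ be supported in $\Omega_r(x_0)\times(0,r^2)$ with $\|h\|_2=1$. Let $\Psi$ solve
\[
-\partial_t\Psi-A^*_{\bar\rho}\Psi=h,\qquad\B_0\Psi=\B_1\Psi=0,\qquad\Psi(r^2)=0.
\]
The map $(\phi,\psi)\mapsto(\phi,-k\psi)$ conjugates $A_{\bar\rho}$ to $A_{\bar\rho}^*$. Hence Theorem~\ref{thm:lin} applies and gives $\|\omega^{-1}|\Psi|_r\|_2\le C$. Subtracting the identities \eqref{vw} for $u_1$ and $u_2$, we find
\begin{equation}\label{dual}
\iint z\cdot h=\langle z_0,\Psi(0)\rangle+\int_0^{r^2}\!\Big(\int_\Omega\big(F_2:\nabla^2\Psi+F_1:\nabla\Psi+F_0\cdot\Psi\big)+\int_{\partial\Omega}F_\partial\cdot\Psi\Big)dt,
\end{equation}
where
\begin{gather*}
|F_2|\le C\big(|\rho_1-\bar\rho||z|+|\sigma||u_2|\big),\qquad|F_1|\le C\big((|u_1|+|u_2|)|z|+|\sigma||u_2|^2\big),\\
\|F_0(t)\|_6+\|F_\partial(t)\|_\infty\le CC_Rt^{-\frac12}\big([z]_\infty+\|\sigma\|_\infty[u_2]_\infty\big)\le Cr^{-1}t^{-\frac12}N.
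\end{gather*}
Choose a maximal $r/2$-separated set $\{x_i\}\subset\Omega$ and a partition of unity $\chi_i\in C_0^\infty(B_r(x_i))$ on $\overline\Omega$ with $|\nabla^l\chi_i|\le Cr^{-l}$, $l\le2$. Put $\Psi_i=\chi_i\Psi$, $\omega_i=\omega(x_i)$ and $Q_i=\Omega_r(x_i)\times(0,r^2)$. Then
\[
\big\||\Psi_i|_r\big\|_2+\sup_t\big(\|\nabla\Psi_i(t)\|_2+r^{-1}\|\Psi_i(t)\|_2\big)\le C\omega_i.
\]
We estimate the right-hand side of \eqref{dual} with $\Psi_i$ in place of $\Psi$.

Let $D=\|\je_{0,1}-\je_{0,2}\|_{*,\sqrt T}+[\sigma_0]_{\sqrt T}$. Since $\int\Div\psi_i(0)=0$, the first term is at most $Cr^{d/2}\omega_iD$.

On $Q_i$ we have $|\rho_1-\bar\rho|\le C\delta_*+|\M_{\sqrt t}h_i|$ by \eqref{dens}, where $h_i=(\rho_{0,1}-\bar\rho)1_{B_{2r}(x_i)}$. By \eqref{chain}, $\|h_i\|_2\le C\delta_*r^{d/2}\ell(x_i)$. So Lemma~\ref{lem:carl} with $F=|z|^2$ yields
\[
\|F_2\|_{L^2(Q_i)}\le Cr^{\frac d2}\ell(x_i)N.
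\]

The function $|F_1|$ satisfies the hypotheses of Lemma~\ref{lem:carl} with the constant $CN$. Therefore
\[
\int_{Q_i}|F_1||\nabla\Psi_i|\le\Big(\int_{Q_i}|F_1|\Big)^{\frac12}\Big(\int_{Q_i}|F_1||\nabla\Psi_i|^2\Big)^{\frac12}\le Cr^{\frac d2}\omega_iN.
\]

Finally, $\|\Psi_i(t)\|_{6/5}+\|\Psi_i(t)\|_{L^1(\partial\Omega)}\le C\|\Psi_i(t)\|_{W^1_1}\le Cr^{d/2}\omega_i$. So $F_0$ and $F_\partial$ contribute at most $Cr^{d/2}\omega_iN$.

Since $\sum_i\omega_i\ell(x_i)\le C$ and $h,x_0,r$ were arbitrary, we obtain $[z]_C\le C(D+N)$. Together with \eqref{step1} and \eqref{sig}, this proves \eqref{diff} for small $\delta_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $D(r)=[\rho_0]_r+\|\je_0\|_{*,r}$. Consider first a solution with $u\in W^{2,1}_6(Q_T)$, $T\le T_R$, whose data satisfy $D(R)\le\delta_*/(4C_*)$. The function $t\mapsto\|u\|_{X_t}$ is continuous and tends to $0$ as $t\to0$. We apply \eqref{diff} with a constant state at rest as second solution. A continuity argument gives
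\begin{equation}\label{apriori}
\|u\|_{X_t}\le C_*D(\sqrt t),\qquad[u]_{W,t}\le C_*^2D(\sqrt t)\qquad\text{for }t\le T.
\end{equation}
By these bounds and \eqref{dens}, on any existence interval $[0,T')$ with $T'\le T_R$ the solution is in $W^{2,1}_6$ up to $T'$, and $c$ stays in a compact subset of $I$. So Lemma~\ref{lem:reg} continues it up to $T_R$.

\emph{Existence.} For the given data choose $R$ with $D(R)\le\delta$. Let $\je_0^n\in C_0^\infty(\Omega)^d$ converge to $\je_0$ in $bmo^{-1}$. Let $\rho_0^n=e^{s_n\Delta_N}\M_{1/n}\rho_0$, where $\Delta_N$ is the Neumann Laplacian and $s_n>0$ is so small that $\|\rho_0^n-\M_{1/n}\rho_0\|_\infty\le1/n$. Then $\rho_0^n\in W^3_6(\Omega)$ has values in $\hat\rho(I_0)$, and these data satisfy the boundary conditions. By \eqref{chain}, $\limsup_nD^n(r)\le CD(r)$ for each $r$.

If $\delta$ is small, the corresponding solutions therefore exist up to $T_R$ for large $n$ and satisfy \eqref{apriori}. For a subsequence and all $\tau>0$, $u^n$ converges weakly in $W^{2,1}_6(\Omega\times(\tau,T_R))$, and $(\rho^n,u^n,\nabla u^n)$ converges uniformly there. The limit solves the equations and satisfies
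\[
\|u\|_{X_t}+\|\rho(t)-\M_{\sqrt t}\rho_0\|_\infty\le CD(\sqrt t)\to0\qquad\text{as }t\to0.
\]
In particular $c(t)\to c_0$ in $L^2$.

Given $\phi\in V$, Theorem~\ref{thm:lin} provides $\Psi\in W^{2,1}_2(Q_1)$ with $\Psi(0)=(\phi,0)$ and $\B_0\Psi=\B_1\Psi=0$. We integrate \eqref{vw} for $u^n$ and $\Psi(t-\cdot)$ over $(0,t)$. By Lemma~\ref{lem:carl} and $\|u^n\|_{L^2(Q_t)}\le C[u^n]_{C,t}$,
\[
|\langle\je^n(t),\phi\rangle-\langle u_0^n,\Psi(t)\rangle|\le CC_R\|u^n\|_{X_t}\|\phi\|_{H^1}.
\]
Letting $n\to\infty$ and then $t\to0$ shows $\je(t)\rightharpoonup\je_0$.

\emph{Uniqueness and stability.} The Lipschitz estimate follows from \eqref{diff} and \eqref{sig}. By \eqref{diff}, two solutions with the same data and with $\|u_i\|_{X_t}\to0$ agree for small $t$. They are continuous for $t>0$, so the argument can be repeated from any time up to which they agree. Hence they agree on $(0,T]$.

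Finally, let $u\in C([0,T];L^d)$, and enlarge $I_0$ so that it contains the range of $c$. By \eqref{Ld} and the compactness of $u([0,T])$ in $L^d$, we have $[\rho(\tau)]_r+\|\je(\tau)\|_{*,r}\to0$ as $r\to0$, uniformly in $\tau$. Applying \eqref{apriori} to $u(\cdot+\tau)$ and letting $\tau\to0$ gives $\|u\|_{X_t}\to0$.
\end{proof}

\section{Non-Uniqueness}\label{sec:non}

Let $\alpha,\beta$ be as in Theorem~\ref{thm:non}. We substitute $\rho=\eps^2(1+\eps\sigma)$, $\je=\eps\je'$, $t=\eps^2t'$ in \eqref{red}-\eqref{T} and drop the primes. Then $c=\bar c-\sigma/(1+\eps\sigma)$ and
\begin{equation}\label{resc}
\partial_t\sigma+\Div\je=0,\qquad\partial_t\je=\N_\eps(\sigma,\je)+\be_\eps(\sigma,\je),
\end{equation}
where $\be_\eps=\eps\be$ and, with $k_\eps(\sigma)=a(c)(1+\eps\sigma)^{-3}$,
\[
\N_\eps=\Div\Big(\tn S\Big(c,\tn D\frac\je{1+\eps\sigma}\Big)+\big(k_\eps\Delta\sigma+\tfrac12k_\eps'|\nabla\sigma|^2\big)\tn I-\eps\frac{\je\otimes\je+k_\eps\nabla\sigma\otimes\nabla\sigma}{1+\eps\sigma}\Big).
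\]
For a pair $Z=(\sigma,\je)$ we write $z=(\je,\nabla\sigma)$. Then
\begin{equation}\label{struct}
\N_\eps(Z)=N_1(\eps,\sigma)\nabla^2z+N_2(\eps,\sigma)(z,\nabla z)+N_3(\eps,\sigma)(z,z,z),
\end{equation}
with coefficients that are $C^1$ near $(\eps,\sigma)=(0,0)$.

Let $\bar\nu,\bar\eta,\bar a$ be the values of $\nu,\eta,a$ at $\bar c$, and let
\[
\he=\Lambda e^{\bar\nu t\Delta}\frac{x^\perp}{|x|^2}=\frac\Lambda{\sqrt t}\mathbf H\Big(\frac x{\sqrt t}\Big),\qquad\tn E=-2\nu'(\bar c)\tn D\mathbf H.
\]
The field $\mathbf H$ is a radial function times $y^\perp$. Hence it is divergence free, and $|\nabla^l\mathbf H|\le C_l\langle y\rangle^{-1-l}$. The matrix $\tn E\in L^2\cap L^\infty$ is symmetric, trace free and not identically zero. The pair $(0,\he)$ solves \eqref{resc} if $\eps=0$ and $\be_\eps$ is omitted. The linearization there is $D\N_0(0,\he)Z=\mathcal AZ+B\sigma$, where
\[
\mathcal AZ=\bar\nu\Delta\je+(\bar\nu+\bar\eta)\nabla\Div\je+\bar a\nabla\Delta\sigma,\qquad B\sigma=\Lambda\Div\big(t^{-1}\tn E(x/\sqrt t)\sigma\big).
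\]

Let $3<q<4$ and $T\le1$. On $\Omega\times(0,T)$ or $\R^d\times(0,T)$ we consider pairs $Z$ which vanish at $t=0$, with the norm
\[
\|Z\|=\|\partial_tz\|_q+\|\nabla^2z\|_q+\|t^{-\frac12}\partial_t\sigma\|_q.
\]
Hardy's inequality in $t$, interpolation, and the embeddings $W^{2,1}_q\subset L^\infty$ and $W^1_q\subset L^\infty$ give
\begin{equation}\label{hardy}
\|t^{-\frac12}\nabla z\|_q+\|t^{-1}z\|_q+\|t^{-\frac32}\sigma\|_q+\|z\|_\infty+\|t^{-\frac12}\sigma\|_\infty\le C\|Z\|,
\end{equation}
uniformly in $T$. Since $\|\sigma(t)\|_\infty\le Ct^{-d/(2q)}(\|\sigma(t)\|_q+\sqrt t\|\nabla\sigma(t)\|_q)$, we also have
\begin{equation}\label{hardy2}
\|t^{-\frac32}F(x/\sqrt t)\sigma\|_q\le C\|F\|_{L^q(\R^d)}\|Z\|.
\end{equation}
By Theorem~\ref{thm:lin}, the problem
\begin{equation}\label{free}
\partial_t\sigma+\Div\je=e,\qquad\partial_t\je-\mathcal AZ=f,\qquad Z(0)=0
\end{equation}
has a unique solution. In $\Omega$ we impose $\B_0z=0$ and, in the Navier case, $(2\tn D\je\,\no)_\tau=G_\tau$ with $G(0)=0$. Uniformly in $T$,
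\begin{equation}\label{freeest}
\|Z\|\le C\big(\|f\|_q+\|\nabla e\|_q+\|t^{-\frac12}e\|_q+\|G\|_\partial\big),\qquad\|G\|_\partial:=\|\nabla G\|_q+\sqrt T\|\partial_tG\|_q.
\end{equation}
On $\R^d$ and for $e=0$ we write $\sigma=\So f$. By scaling, \eqref{freeest} and the $L^q$-bounds in \eqref{hardy} then hold for $T=\infty$ as well. Finally, let $Y^l=\langle y\rangle^{-2}W^l_q(\R^d)$.

\begin{thm}\label{thm:unst}
There are $\Lambda>0$ and $q\in(3,4)$ with the following properties.
\begin{enumerate}
\item $1-B\So$ is invertible on $L^q(\R^d\times(0,\infty))^d$.
\item There is a solution of $f_*=B\So f_*$ with $0<\|f_*\|_{L^q(\R^d\times(0,T))}<\infty$ for all $0<T<\infty$.
\item Let $e=0$ and $f=t^{-3/2}F(x/\sqrt t)$ with $F\in Y^0$. Then Duhamel's formula gives a solution $(\Sigma,t^{-1/2}\mathbf J)(x/\sqrt t)$ of \eqref{free} on $\R^d$. The map $F\mapsto(\Sigma,\mathbf J)$ is bounded from $Y^0$ to $Y^3\times Y^2$, and $F\mapsto F-\Lambda\Div(\tn E\Sigma)$ is invertible on $Y^0$.
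\end{enumerate}
\end{thm}

This is proved in Section~\ref{sec:lin}.

\begin{proof}[Proof of Theorem~\ref{thm:non}]
We fix $\Lambda$ and $q$ as in Theorem~\ref{thm:unst}.

\emph{Step 1: A self-similar solution.} With $(\Sigma,\mathbf J)$ determined by $F\in Y^0$, consider the equation
\[
F=\N_\eps(\Sigma,\Lambda\mathbf H+\mathbf J)-\Lambda\bar\nu\Delta\mathbf H-\mathcal A(\Sigma,\mathbf J).
\]
Since $q>d$, we have $\langle y\rangle^{-3}\in Y^0$ and $Y^1\subset\langle y\rangle^{-2}L^\infty$. So by \eqref{struct} the right-hand side is a $C^1$-function of $(\eps,F)$ near $(0,0)$ with values in $Y^0$. It vanishes at $(0,0)$, and its $F$-derivative there is $F\mapsto\Lambda\Div(\tn E\Sigma)$. The implicit function theorem gives solutions $F_\eps$ with $F_\eps\to0$ as $\eps\to0$.

Let $Z^s$ be the corresponding self-similar pair. Then $(0,\he)+Z^s$ solves \eqref{resc} without $\be_\eps$ on $\R^d\times(0,\infty)$, and
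\begin{equation}\label{ss}
|\sigma^s|+\sqrt t\,|z^s|+t|\nabla z^s|\le C\|F_\eps\|_{Y^0}\langle x/\sqrt t\rangle^{-2}.
\end{equation}
On the part of $Q_1$ where $\chi\ne1$, the functions $z^s$ and $\nabla z^s$ are bounded. There $\|\nabla^2z^s(t)\|_q^q\le Ct^{(d-q)/2}$, which is integrable because $q<d+2$.

\emph{Step 2: The remainder.} Let $Z^a=\chi\,((0,\he)+Z^s)$. Then $Z^a+Z$ solves \eqref{resc} and the boundary conditions if $Z$ solves \eqref{free} in $\Omega$ with
\begin{equation}\label{goal}
e=-\nabla\chi\cdot\je^s,\qquad f=B\sigma+\mathcal R(Z),\qquad G=G(Z):=-\frac\gamma\nu\Big(\bar c-\frac\sigma{1+\eps\sigma}\Big)\je.
\end{equation}
Here we used $\nabla\chi\cdot\he=0$ and put
\[
\mathcal R(Z)=\N_\eps(Z^a+Z)+\be_\eps(Z^a+Z)-\partial_t\je^a-D\N_0(0,\he)Z.
\]
By \eqref{ss}, $t^{-1/2}e$ and $\nabla e$ are bounded. Moreover $|z^a|\le C(|x|+\sqrt t)^{-1}\in L^q(Q_1)$. Together with Step 1 and \eqref{b}, this gives $\mathcal R(0)\in L^q(Q_1)$.

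We claim that $\mathcal R$ has an arbitrarily small Lipschitz constant from $\{\|Z\|\le\delta\}$ to $L^q(Q_T)$, if $\eps$ and $\delta$ are small and then $T$ is small. For such $Z$ write $z^a+z=(\he,0)+z^s+z'$. Let $o(1)$ denote quantities that tend to zero as $(\eps,\delta,T)\to0$. Then $\|z'\|_\infty\le C$ and $\|\nabla z'\|_q+\|\nabla^2z'\|_q=o(1)$. By \eqref{struct} and \eqref{ss},
\begin{align*}
\big|\big(D\N_\eps(Z^a+Z)-D\N_0(0,\he)\big)\tilde Z\big|\le{}&o(1)\big(|\nabla^2\tilde z|+t^{-\frac12}|\nabla\tilde z|+t^{-1}|\tilde z|+t^{-\frac32}|\tilde\sigma|\big)\\
&+C|\nabla^2z^s||\tilde\sigma|+C\big(|\nabla z'|+|\nabla^2z'|\big)\big(|\tilde z|+t^{-\frac12}|\tilde\sigma|\big).
\end{align*}
By \eqref{hardy} and \eqref{hardy2}, the $L^q$-norm of the right-hand side is $o(1)\|\tilde Z\|$. Since $c$ is uniformly close to $\bar c$, estimate \eqref{b} applies with $R=1$. It shows that $\be_\eps$ has Lipschitz constant $C_\eps\sqrt T$. This proves the claim. Also, \eqref{hardy} gives $\|G(Z_1)-G(Z_2)\|_\partial\le C\sqrt T\|Z_1-Z_2\|$.

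\emph{Step 3: The fixed point.} Extending by zero, applying $(1-B\So)^{-1}$ and restricting, we obtain an operator $\mathcal I$ on $L^q(\R^d\times(0,T))^d$ which is bounded uniformly in $T$. It is a right inverse of $1-B\So$, because $\So f(t)$ depends only on earlier values of $f$.

Our unknown is a pair $(f,G)$, with $f$ defined on $\R^d\times(0,T)$, and with the norm $\|f\|_q+\|G\|_\partial$. In the no-slip case $G$ is omitted. Let $Z$ solve \eqref{free} in $\Omega$ with $e$ from \eqref{goal} and with $f|_\Omega$ and $G$. For $\theta\in\R$ consider
\begin{equation}\label{fix}
f=\theta f_*+\mathcal I\big[1_\Omega\big(B(\sigma-\So f)+\mathcal R(Z)\big)\big],\qquad G=G(Z).
\end{equation}
Applying $1-B\So$ shows that a solution satisfies \eqref{goal} in $\Omega$, and $f=B\So f$ outside $\Omega$.

The affine map $(f,G)\mapsto1_\Omega B(\sigma-\So f)$ has Lipschitz constant $C\sqrt T$. To see this we may take $e=0$. The difference $\tilde Z$ of the solutions in $\Omega$ and in $\R^d$ then solves the homogeneous equations in $\Omega$. So $\chi\tilde Z$ solves \eqref{free} on $\R^d$ with the source $\nabla\chi\cdot\tilde\je$ in the first equation and a source bounded by $C(|\nabla\tilde z|+|\tilde z|+|\tilde\sigma|)$ in the second. By \eqref{freeest} and \eqref{hardy},
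\[
\|B(\chi\tilde\sigma)\|_q\le C\|\chi\tilde Z\|\le C\sqrt T\|\tilde Z\|.
\]
Moreover $\|B((1-\chi)\tilde\sigma)\|_q\le CT\|\tilde Z\|$, since $B$ has bounded coefficients away from $x=0$.

Consequently, for small $\eps$, the right-hand side of \eqref{fix} has Lipschitz constant $\frac12$ on a ball around $0$ whose radius does not depend on $T$, provided $T$ is small. For $|\theta|\le1$ its value at $(0,0)$ tends to zero as $T\to0$. So for small $T$ there is a fixed point for each $\theta\in[-1,1]$.

Suppose that $\theta_1$ and $\theta_2$ give the same $Z$. Then $f_1=f_2$ in $\Omega$. Outside $\Omega$ we have $f_1-f_2=B\So(f_1-f_2)$, whence $\|f_1-f_2\|_q\le CT\|f_1-f_2\|_q$. Thus $f_1=f_2$, and \eqref{fix} gives $\theta_1=\theta_2$.

\emph{Step 4: Properties.} The concentration is uniformly close to $\bar c$, so $|c|<1$. By \eqref{ss} and \eqref{hardy}, $|z^a+z|\le C(|x|+\sqrt t)^{-1}$. As $t\to0$, the functions $\sigma^a+\sigma$ and $z^a+z$ tend to $0$ and $(\Lambda\chi x^\perp/|x|^2,0)$ at every $x\ne0$. By dominated convergence they converge in $L^s$ for $s<d$. In particular the momentum converges in $V'$.

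In the original variables we obtain strong solutions with the stated data. The pointwise bound implies $\|u\|_{X_T}<\infty$. For $t>0$, testing \eqref{red} with $\ve$ and using \eqref{mu} gives \eqref{energy}. If $d=3$, the energy is continuous at $t=0$, because we may take $s=2$.
\end{proof}

\section{Linearized Systems -- Proofs of Theorems~\ref{thm:lin} and~\ref{thm:unst}}\label{sec:lin}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
1. We use Solonnikov's theorem \cite{Sol}, cf.\ also \cite[Chapter VII, \S10]{LSU}. It gives unique solvability in $W^{2,1}_q$, with continuous dependence, for compatible data in the trace spaces. It applies to second order Petrovskii parabolic systems with continuous leading coefficients. The boundary conditions may have order zero with $C^2$-coefficients or order one with $C^1$-coefficients, and must satisfy the complementing condition. These hypotheses are local, and in a local tangent frame $(\B_0,\B_1)$ consists of $2d$ such scalar conditions.

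For $|\xi|=1$ the symbol of $-A$ has the eigenvalues $\tilde\nu$, $1$ and the roots of $\lambda^2-(2\tilde\nu+\tilde\eta)\lambda+k$. All have positive real part, so the system is parabolic.

To verify the complementing condition, freeze the coefficients. Let $u=e^{i\xi'\cdot x'}U(x_d)$ solve $\lambda u=Au$ in $x_d>0$ with $\B_0u=\B_1u=0$. Here $\re\lambda\ge0$, $(\lambda,\xi')\ne0$ and $U$ decays exponentially. Multiply by $(\bar\je,k\bar\we)$, integrate in $x_d$ and take real parts. The coupling terms cancel, and
\[
\re\lambda\big(\|\je\|_2^2+k\|\we\|_2^2\big)+2\tilde\nu\|\tn D\je\|_2^2+\tilde\eta\|\Div\je\|_2^2+\tfrac k2\|\nabla\we-\nabla\we^T\|_2^2=0.
\]
So $\je$ is a decaying rigid motion, i.e.\ $\je=0$, and $\nabla\we$ is symmetric. The first equation now gives $\nabla\Div\we=0$, hence $\Div\we=0$. As $w_d=0$ on the boundary, integration by parts yields $\|\nabla\we\|_2^2=\|\Div\we\|_2^2=0$. Thus $u=0$.

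2. Let first $\omega=1$. Extend $f$ by zero. Extend $G$ by even reflection at $t=T$ and then by zero, and apply part 1 on $(0,2)$. The space for $g$ is the trace space of $L^q(W^1_q)\cap H^{1/2}_q(L^q)$. Since $\|G\|_q\le r^2\|\partial_tG\|_q$, the norm of $G$ in the latter space is at most $C(\|\nabla G\|_q+r\|\partial_tG\|_q)$. The lower order terms in $|u|_r$ are controlled by $\|u\|_q\le r^2\|\partial_tu\|_q$ and interpolation.

In general we apply this estimate to $\omega u$. The additional interior terms are bounded by $C\delta_0\omega|u|_r$. The additional boundary datum $G'$ is bilinear in $(\nabla\omega,u)$ with $C^1$-coefficients, so $|\nabla G'|+r|\partial_tG'|\le C\delta_0\omega|u|_r$. For small $\delta_0$ these terms are absorbed. The term $G\nabla\omega$ is handled by $\|\omega G\|_q\le r^2\|\omega\partial_tG\|_q$. Uniformity in the coefficients follows by perturbation and compactness. On $\R^d$ one first replaces $\omega$ by $\omega/(1+\omega/n)$ and then lets $n\to\infty$.

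3. The field $\mathbf r=\we-\nabla\sigma$ satisfies $\mathbf r(0)=0$ and $\partial_t\mathbf r=\Div(\nabla\we-\nabla\we^T)$. By the boundary condition, the right-hand side is orthogonal to gradients. Hence
\[
\frac d{dt}\|\mathbf r\|_2^2=2(\partial_t\mathbf r,\we)=-\|\nabla\we-\nabla\we^T\|_2^2\le0.
\]
On $\R^d$ one notes instead that $\nabla\we-\nabla\we^T$ solves the heat equation with zero data.
\end{proof}

We turn to Theorem~\ref{thm:unst}. Put $b=2\bar\nu+\bar\eta$. The function $\sigma=\So f$ solves the damped plate equation
\[
\partial_t^2\sigma-b\Delta\partial_t\sigma+\bar a\Delta^2\sigma=-\Div f,
\]
which also underlies the analysis in \cite{Abels}. Let $\varphi''+b\varphi'+\bar a\varphi=0$ with $\varphi(0)=0$, $\varphi'(0)=1$. Define a matrix-valued Schwartz function by $\widehat{\tn G}(\xi)=\varphi(|\xi|^2)|\xi|^{-2}\xi\otimes\xi$, and let $\tn G_t=t^{-d/2}\tn G(\cdot/\sqrt t)$. With contraction of the matrix indices,
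\begin{equation}\label{SB}
\So B\sigma(t)=\Lambda\int_0^t\tn G_{t-s}*\big(\tn E(\cdot/\sqrt s)\sigma(s)\big)\frac{ds}s.
\end{equation}
For $0<s<1$ and $\re\zeta\ge0$ let
\[
L_s\Sigma=\tn G_{1-s}*\big((\tn E\Sigma)(\cdot/\sqrt s)\big),\qquad K(\zeta)=\int_0^1s^{\zeta-1}L_s\,ds.
\]
Then $\So B$ maps $t^\zeta\Sigma(x/\sqrt t)$ to $t^\zeta(\Lambda K(\zeta)\Sigma)(x/\sqrt t)$. The operator $L_s$ has the kernel $s^{d/2}\tn G_{1-s}(x-\sqrt sy):\tn E(y)$. Its operator norm and Hilbert-Schmidt norm on $L^2(\R^d)$ satisfy
\begin{equation}\label{Ls}
\|L_s\|\le Cs^{\frac d4},\qquad\|L_s\|_{HS}\le Cs^{\frac d2}(1-s)^{-\frac d4}.
\end{equation}
As $d\le3$, $K(\zeta)$ is a holomorphic family of Hilbert-Schmidt operators.

We use the following properties of the regularized determinant, cf.\ \cite[Chapter 9]{Simon}. The function $\det_2(1-M)$ is holomorphic in the Hilbert-Schmidt operator $M$, and it vanishes exactly when $1$ is an eigenvalue of $M$. Moreover,
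\[
|\det\nolimits_2(1-M)|\le e^{\frac12\|M\|_{HS}^2},\qquad\log\det\nolimits_2(1-M)=-\sum_{n\ge2}\frac{\tr M^n}n\quad\text{if }\|M\|<1.
\]

\begin{lem}\label{lem:eig}
For every sufficiently large $\Lambda$ there is $\zeta$ with $\re\zeta>1$ such that $1$ is an eigenvalue of $\Lambda K(\zeta)$ on $L^2(\R^d)$.
\end{lem}
\begin{proof}
For $\re\lambda>0$ let $M_\Lambda(\lambda)=\Lambda K(\Lambda\lambda)$ and
\[
\mathfrak m(\lambda,y,\xi)=\frac{\xi\cdot\tn E(y)\xi}{\lambda^2+b\lambda|\xi|^2+\bar a|\xi|^4}.
\]
At some point $\tn E$ has a positive eigenvalue. Taking $\xi$ in the corresponding direction with $|\xi|^2=\lambda$ small, we find $\lambda_0>0$ such that $U=\{(y,\xi):\mathfrak m(\lambda_0,y,\xi)>1\}$ has positive measure. By \eqref{Ls},
\begin{equation}\label{Mb}
\|M_\Lambda(\lambda)\|\le C/\re\lambda,\qquad\|M_\Lambda(\lambda)\|_{HS}^2\le C\Lambda^{\frac d2}\qquad\text{for }\re\lambda>\lambda_0/2.
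\end{equation}

\emph{Step 1: Traces.} We show that for real $\lambda>\lambda_0$ and $n\ge2$
\begin{equation}\label{tr}
\Lambda^{-\frac d2}\tr M_\Lambda(\lambda)^n\to(2\pi)^{-d}\iint\mathfrak m^n\,dy\,d\xi\qquad\text{as }\Lambda\to\infty.
\end{equation}
With $s=1-t/\Lambda$, the kernel of $M_\Lambda$ becomes $\Lambda^{d/2}g_\Lambda(\sqrt\Lambda(x-y),y)$, where
\[
g_\Lambda(x,y)=\int_0^\Lambda s^{\Lambda\lambda-1+\frac d2}\,\tn G_t\big(x+\sqrt\Lambda(1-\sqrt s)y\big):\tn E(y)\,dt.
\]
The integrand has norm at most $Ce^{-\lambda t}t^{-d/4}$ in $L^2(dx\,dy)$, and $\sqrt\Lambda(1-\sqrt s)\to0$ for fixed $t$. By continuity of translations and dominated convergence, $g_\Lambda\to g(x):\tn E(y)$ in $L^2(dx\,dy)$. Here $g=\int_0^\infty e^{-\lambda t}\tn G_t\,dt\in L^1\cap L^2$, and $\hat g(\xi):\tn E(y)=\mathfrak m$.

Let $M_\Lambda^0$ have the kernel $\Lambda^{d/2}g(\sqrt\Lambda(x-y)):\tn E(y)$. It satisfies \eqref{Mb}, and $\|M_\Lambda-M_\Lambda^0\|_{HS}=o(\Lambda^{d/4})$. Hence $\tr M_\Lambda^n-\tr(M_\Lambda^0)^n=o(\Lambda^{d/2})$. With $x_1=x_{n+1}=0$,
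\[
\Lambda^{-\frac d2}\tr(M_\Lambda^0)^n=\int\prod_{i=1}^ng(x_i-x_{i+1}):\tn E\big(y+\Lambda^{-\frac12}x_{i+1}\big)\,dy\,dx_2\cdots dx_n.
\]
The product of the $|g(x_i-x_{i+1})|$ is integrable, and $\tn E\in L^n$. So we may pass to the limit, and Fourier inversion gives \eqref{tr}.

\emph{Step 2: Zeros of the determinant.} Suppose that, along a sequence $\Lambda\to\infty$, the function $\det_2(1-M_\Lambda(\lambda))$ has no zero in $\Pi=\{\re\lambda>\lambda_0/2\}$. Then
\[
D_\Lambda=\Lambda^{-\frac d2}\log\det\nolimits_2(1-M_\Lambda)
\]
is holomorphic in $\Pi$; we take the branch given by the trace series for large $\lambda$. By \eqref{Mb}, $\re D_\Lambda\le C$. For large real $\lambda$ the $n$-th term of the series for $D_\Lambda$ is at most $C2^{-n}$. Thus \eqref{tr} gives
\[
D_\Lambda(\lambda)\to D(\lambda):=(2\pi)^{-d}\iint\big(\log(1-\mathfrak m)+\mathfrak m\big)\,dy\,d\xi\in\R.
\]
By the theorems of Montel and Vitali, $D_\Lambda$ converges on $\Pi$ to a holomorphic function $D_\infty$. It is real for large real $\lambda$, and hence on all of $\Pi\cap\R$.

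If $\re\lambda>0$ and $\im\lambda>0$, the denominator of $\mathfrak m$ has positive imaginary part, so $1-\mathfrak m\notin(-\infty,0]$. Moreover $|\mathfrak m|\le C\langle y\rangle^{-2}\langle\xi\rangle^{-2}\in L^2$, locally uniformly in $\Pi$. Therefore the integral $D$, with the principal logarithm, is holomorphic on the connected set of all $\lambda\in\Pi$ with $\im\lambda>0$ or $\re\lambda$ large. It agrees with $D_\infty$ there.

Now let $\lambda\to\lambda_0$ from above. Then $\im(\log(1-\mathfrak m)+\mathfrak m)$ is bounded by $C|\mathfrak m|^2$ and tends to $\pi1_U$ almost everywhere. Hence $\im D_\infty(\lambda_0)=\pi(2\pi)^{-d}|U|>0$, a contradiction. So for all large $\Lambda$ there is a zero $\lambda\in\Pi$, and we take $\zeta=\Lambda\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unst}]
For $3<q<4$ let $X=W^1_q(\R^d)$. Multiplication by $\tn E$ is compact from $X$ to $L^q$, and $\|L_s\|_{L^q\to X}\le Cs^{d/(2q)}(1-s)^{-1/2}$. Hence $L_s$ is compact on $X$ and norm continuous in $s$, and $K(\zeta)$ is compact on $X$ for $\re\zeta\ge0$.

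By Young's inequality and $\tn E\in L^2\cap L^\infty$, the operator $K(\zeta)$ maps $L^2$ to $L^2\cap L^\infty$, $L^q$ to $X$, and $L^\infty$ to $L^2$. So $1-\Lambda K(\zeta)$ has the same kernel in $X$ and in $L^2$. It is therefore invertible on $X$ exactly when it is invertible on $L^2$.

We fix $\Lambda$ as in Lemma~\ref{lem:eig} such that $1/\Lambda$ is not an eigenvalue of the compact operator $K(0)$. The zeros of $\det_2(1-\Lambda K(\zeta))$ in $\re\zeta>0$ are countable. So we can fix $q\in(3,4)$ such that none of them has the real part
\[
\kappa=\frac32-\frac{d+2}{2q}\in(0,1).
\]

1. Let $\mathcal X$ be the space of functions on $\R^d\times(0,\infty)$ with the norm $\|t^{-3/2}\sigma\|_q+\|t^{-1}\nabla\sigma\|_q$. The operators $\So\colon L^q\to\mathcal X$ and $B\colon\mathcal X\to L^q$ are bounded. The substitution $\sigma=t^\kappa\Sigma(x/\sqrt t,\log t)$ identifies $\mathcal X$ with $L^q(\R;X)$. By \eqref{SB}, it turns $\So B$ into the convolution with
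\[
l(\tau)=\Lambda e^{-\kappa\tau}L_{e^{-\tau}}1_{\tau>0}\in L^1(\R;\mathcal L(X)),\qquad\hat l(\xi)=\Lambda K(\kappa+i\xi).
\]
We use the Wiener lemma of Bochner and Phillips \cite{BP}: if $l\in L^1(\R;\mathcal L(X))$ and $1-\hat l(\xi)$ is invertible for all real $\xi$, then $(1-\hat l)^{-1}=1+\widehat{l'}$ with $l'\in L^1(\R;\mathcal L(X))$. Hence $1-\So B$ is invertible on $\mathcal X$, and $(1-B\So)^{-1}=1+B(1-\So B)^{-1}\So$.

2. Let $\Sigma\in X$ be an eigenfunction from Lemma~\ref{lem:eig}, chosen real if $\zeta$ is real. Then $\sigma_*=\re(t^\zeta\Sigma(x/\sqrt t))$ satisfies $\So B\sigma_*=\sigma_*$, and it does not vanish identically on any interval $(0,T)$. Since $\re\zeta>\kappa$, the function $f_*=B\sigma_*$ has the required properties.

3. Let $A$ be the operator \eqref{A} with the coefficients $\bar\nu,\bar\eta,\bar a$, and let $z(t)=\int_0^te^{(t-s)A}(f(s),0)\,ds$. Since $Y^0\subset L^{3/2}$, we have
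\[
\|f(s)\|_{3/2}+\||x|^2f(s)\|_q\le Cs^{-\frac56}\|F\|_{Y^0}\qquad\text{for }s\le1.
\]
So the integral converges in $L^{3/2}$, and $z$ is self-similar. We bound it in $L^q(\frac34,1;Y^2)$. For the part $s<\frac12$ we use the last estimate and the fact that the kernels of $e^{(t-s)A}$ are then bounded in the Schwartz class. For the part $s>\frac12$ we use \eqref{wt} with $\omega=\langle\delta x\rangle^2$ and small $\delta$.

By self-similarity, the profile $(\mathbf J,\mathbf W)$ of $z$ is therefore bounded in $Y^2$ by $C\|F\|_{Y^0}$. The profile of $\sigma=-\int_0^t\Div\je\,ds$ is
\[
\Sigma=-\int_0^1(\Div\mathbf J)(\cdot/\sqrt s)\,\frac{ds}s .
\]
This integral converges in $Y^0$, because the dilation has norm at most $s^{d/(2q)}$ there. As in Theorem~\ref{thm:lin}.3 we have $\nabla\Sigma=\mathbf W$, so $\Sigma\in Y^3\subset X$.

Finally, consider the bounded maps $F\mapsto\Sigma$ from $Y^0$ to $X$ and $\Sigma\mapsto\Lambda\Div(\tn E\Sigma)$ from $X$ to $Y^0$. Their composition on $X$ is $\Lambda K(0)$, and $1-\Lambda K(0)$ is invertible. The claim follows by the formula used in part 1.
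\end{proof}

\end{document}
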